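# Pseudolikelihood and efficient estimation of the interaction radii of marked Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** The interaction radii of a Gibbs point process are usually fitted by profile pseudolikelihood. We obtain the limit theory of this procedure for one realization observed in a window of volume $n$. The results cover locally stable models of finite range, in any dimension and any ergodic phase, with no mixing assumption. Radii at which the energy jumps are estimated at rate $n$, with a limit given by a compound Poisson process, and the other parameters behave as if the radii were known. For pairwise models, the pseudolikelihood ratio in the radii is asymptotically the square of the likelihood ratio. For both pairwise and many-body models, we construct asymptotically exact confidence intervals and an efficient estimator of the radii, neither of which needs a partition function. We also find the limit law of the maximum likelihood estimator of the radii, for almost every value of them.

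## 1. Introduction

The Strauss model has three parameters: an activity, an interaction strength and an interaction radius. The asymptotic theory of the maximum pseudolikelihood estimator (MPLE) covers the first two. The radius enters the energy through a discontinuous function, and is called an irregular parameter. Baddeley and Turner (2000) proposed to estimate it by maximizing the profile pseudolikelihood. This is now common practice, see *e.g.* Coeurjolly et al. (2016) and Flint et al. (2022). To our knowledge, neither a rate of convergence nor a limit law is known for this estimator, and its effect on the other estimates has not been determined.

Let us review the available results. Jensen and Møller (1991) proved consistency of the MPLE of regular parameters, and Jensen and Künsch (1994) showed that its asymptotic normality does not require mixing. Billiot, Coeurjolly and Drouilhet (2008) established both properties for locally stable exponential families of finite range. They take all radii as known and leave their estimation open in their Remark 4. Smooth nonlinear parametrizations and infinite range were treated by Coeurjolly and Drouilhet (2010) and Coeurjolly and Lavancier (2017). For irregular parameters, the known results concern consistency. Dereudre and Lavancier (2009) treat hard-core parameters, and Dereudre and Lavancier (2017) treat the maximum likelihood estimator (MLE) of all parameters, radii included. The latter paper states the limit law of the MLE as an open question. The earlier answers of Mase (1992) and Jensen (1993) concern regular parameters under weak dependence.

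We prove four results.

1. The profile MPLE of the radii converges at rate $n$, and we identify its limit. The MPLE of the regular parameters is asymptotically unaffected.
2. The square root of a pseudolikelihood, normalized as a density in the radii, gives asymptotically exact confidence intervals. No variance has to be estimated.
3. The mean of this density is efficient among all estimators, including those that know the regular parameters.
4. For almost every value of the radii, their MLE has an explicit limit law. In pairwise models it differs from the MPLE by $o_P(1/n)$.

The first three hold at phase transitions too. We do not study the law of the MLE of the regular parameters.

Limits of this type are classical for densities with jumps (Chernoff and Rubin (1956), Ibragimov and Has'minskii (1981)), Poisson change points (Kutoyants (1998)) and threshold autoregressions (Chan (1993)). The optimality and coverage of Bayes procedures in such problems are also known, see Hirano and Porter (2003) and Chernozhukov and Hong (2004). Powers of composite likelihoods were used for calibration by Ribatet et al. (2012). Poisson limits for interpoint distances go back to Silverman and Brown (1978). For Gibbs processes, Poisson approximations such as those of Hirsch et al. (2026) are set in a uniqueness regime. We avoid this restriction by combining the Georgii–Nguyen–Zessin formula with the conditional centring of Jensen and Künsch (1994) and a characteristic function argument in the style of Bolthausen (1982).

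Section 2 gives the background and Section 3 the models. The results are stated in Section 4, and their identifiability assumption is checked on examples in Section 5. Section 6 contains the proofs.

## 2. Background on marked Gibbs point processes

Points belong to $\mathbb R^d\times\mathbb M$, where $d\ge1$ and $\mathbb M$ is a standard Borel space with a probability measure $\mathfrak m$. We write $m_x$ for the mark of $x$, $\|x-y\|$ for the distance between locations, and $dx$ for the product of Lebesgue measure and $\mathfrak m$. A set $\Lambda\subset\mathbb R^d$ is identified with $\Lambda\times\mathbb M$, and $\varphi_\Lambda=\varphi\cap\Lambda$. The point $o$ sits at the origin and has an independent mark with law $\mathfrak m$. The window $\Lambda_n$ is the centred cube of **volume** $n$. For vectors, $|\cdot|$ is the supremum norm. For reals, $\langle a,b\rangle=(a\wedge b,a\vee b]$.

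Fix a hard-core distance $\delta\ge0$. A configuration is admissible if its interpoint distances are at least $\delta$. For finite configurations, "almost every" refers to $\Pi=\sum_j dx_1\cdots dx_j/j!$.

Let $V$ be a translation invariant real energy on finite admissible configurations, and put $V(\psi|\varphi)=V(\psi\cup\varphi)-V(\varphi)$. Suppose that $V(x|\varphi)\ge-K$ and that $V(x|\varphi)$ depends on $\varphi$ only through a ball $B(x,D)$. The conditional intensity $\lambda(x,\varphi)$ equals $e^{-V(x|\varphi)}$ if $\varphi\cup x$ is admissible, and $0$ otherwise.

The law $P$ of an admissible point process $\Phi$ is a Gibbs measure if, for bounded $\Lambda$, the conditional law of $\Phi_\Lambda$ given $\Phi_{\Lambda^c}$ has $\Pi$-density proportional to $e^{-V(\cdot|\Phi_{\Lambda^c})}$ on admissible completions. Equivalently (Nguyen and Zessin (1979b)), for all $f\ge0$,

$$\mathbf E\sum_{x\in\Phi}f(x,\Phi\setminus x)=\mathbf E\int f(x,\Phi)\lambda(x,\Phi)\,dx. \tag{2.1}$$

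We use two standard facts.

**(F1)** For bounded $B$, the law of $\Phi_B$ has $\Pi$-density at most $e^{K|\varphi|}$, because partition functions are at least one. This density is positive at almost every admissible $\varphi$, as one sees by conditioning outside a larger set.

**(F2)** (Nguyen and Zessin (1979a).) If $P$ is stationary and ergodic, and $f$ is translation invariant with $\mathbf E|f(o,\Phi)|<\infty$, then in $L^1$

$$\frac1n\int_{\Lambda_n}f(x,\Phi)dx\to\mathbf Ef(o,\Phi),\qquad \frac1n\sum_{x\in\Phi_{\Lambda_n}}f(x,\Phi\setminus x)\to\mathbf E(f\lambda)(o,\Phi).$$

Every stationary Gibbs measure is a mixture of ergodic Gibbs measures (Preston (1976)).

## 3. Definitions and examples of models with unknown radii

The parameter $(\theta,r)$ ranges over a compact set $\Theta\times\mathcal R\subset\mathbb R^p\times(0,\bar r)^q$. The true value $(\theta^\star,r^\star)$ is an interior point.

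A *link* $c=(\{x,y\},k)$ consists of two points and a colour $k\in\{1,\dots,q\}$. Its *length* is

$$\rho(c)=\|x-y\|/a_k(m_x,m_y),$$

where $a_k\ge0$ is a known, bounded, symmetric function, and $\rho(c)=\infty$ when $a_k=0$. Let $G_r(\varphi)$ be the set of links of $\varphi$ with $\rho(c)\le r_k$.

We are given a translation invariant function $V(\varphi,G;\theta)$, defined for finite admissible $\varphi$ and all sets $G$ of links of length at most $\bar r$, and vanishing at $\varphi=\emptyset$. The energy of the model is

$$V(\varphi;\theta,r)=V(\varphi,G_r(\varphi);\theta).$$

The model is *pairwise* if $V$ is a sum of terms that each involve one point, or two points and the links between them.

For a set $G$ of links of $\varphi\cup x$, let $V(x|\varphi,G;\theta)$ be the energy of $(\varphi\cup x,G)$ minus the energy left after deleting $x$ and its links. We write $V(x|\varphi;\theta,r,s)$ for this quantity when **the links containing $x$ are drawn with radii $r$, and all other links with radii $s$**. The corresponding intensity is $\lambda_{\theta,r,s}$, and $\lambda^\star=\lambda_{\theta^\star,r^\star,r^\star}$. The usual local energy has $s=r$. In pairwise models $s$ plays no role.

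Condition **[Mod]** consists of the following statements.

**[Mod:L]** $V(x|\varphi,G;\theta)$ depends only on the points and links in $B(x,D)$, where $D\ge\delta$ and $D\ge\bar r\sup a_k$ for all $k$.

**[Mod:S]** $V(x|\varphi;\theta,r,s)\ge-K$ for all $\theta\in\Theta$ and $r,s\in\mathcal R$.

**[Mod:I]** The absolute value of $V(x|\varphi,G;\theta)$ and its Lipschitz constant in $\theta$ are bounded by a polynomial in $|\varphi_{B(x,D)}|$.

**[Mod:C]** For fixed marks and links, $V(\varphi,G;\theta^\star)$ is continuous in the locations at every $\varphi$ whose interpoint distances are distinct.

**[Mod:D]** For almost every $(x,\varphi)$, the map $\theta\mapsto V(x|\varphi;\theta,r^\star,r^\star)$ is $C^1$ near $\theta^\star$. Its gradient at $\theta^\star$ is denoted by $v(x,\varphi)$.

**[Mod:T]** For almost every pair of marks, the nonzero numbers among $\delta,a_1r_1^\star,\dots,a_qr_q^\star$ are distinct.

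In the examples we discuss only the conditions that are not immediate. Unless stated otherwise, $\delta=0$ and $a_k=1$.

*Multi-Strauss marked point process.* The marks are uniform on a finite set, and each $a_k$ is the indicator of one unordered pair of marks. On $\mathcal R$, the radii attached to a given pair are strictly increasing and exceed $\delta\ge0$. The energy is

$$\sum_{x\in\varphi}\theta^{m_x}+\sum_{c\in G}\theta_{k(c)},$$

so $\theta_k$ is the jump of the potential at $r_k$. Stability holds if $\delta>0$ or if the potentials are nonnegative.

*Nearest-neighbour multi-Strauss process.* The second sum is restricted to edges of the $j$-nearest-neighbour graph. Adding a point changes a bounded number of edges (Bertin et al. (1999)), which gives stability. The graph is locally constant where distances are distinct, which gives [Mod:C].

*Strauss disc process.* The marks are uniform on a bounded interval of $\mathbb R^+$, $a_1(m,m')=m+m'$, and $V=\theta_1|\varphi|+\theta_2|G|$ with $\theta_2\ge0$. Here $r$ is an unknown scale factor.

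*Geyer's triplet process.* Let $V=\theta_1|\varphi|+\theta_2|G|+\theta_3\#\{\text{triangles of }G\}$ with $\theta_3>0$. Cover $B(x,\bar r)$ by $L$ sets of diameter at most $\min\mathcal R$. If $x$ has $j$ neighbours, there are at least $j^2/(2L)-j/2$ links among them. This gives [Mod:S].

*Geyer's saturation process.* Let $V=\theta_1|\varphi|+\theta_2\sum_y\min(j_0,\deg_Gy)$ for an integer $j_0\ge1$. By the same covering, adding a point increases the sum by at most $(L+1)j_0$.

*Area-interaction and overlap area processes.* Here $V$ is $\theta_1|\varphi|$ plus $\theta_2$ times, respectively, the volume of $\bigcup_xB(x,R)$ or the sum of the pairwise overlap volumes, with $\theta_2\ge0$ in the second case. The derivative in $R$ of these volumes is a surface area, which is continuous near $R^\star$ for almost every configuration. So $R$ is a regular parameter, and we take $q=0$ and $\theta=(\theta_1,\theta_2,R)$.

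## 4. Profile MPLE: presentation and asymptotic results

### 4.1. Pseudolikelihood

From now on, $P$ is any stationary ergodic Gibbs measure with parameter $(\theta^\star,r^\star)$. The process is observed within distance $D$ of $\Lambda_n$. Define

$$LPL_n(\theta,r,s)=-\int_{\Lambda_n}\lambda_{\theta,r,s}(x,\Phi)\,dx-\sum_{x\in\Phi_{\Lambda_n}}V(x|\Phi\setminus x;\theta,r,s).$$

The profile MPLE $(\hat\theta_n,\hat r_n)$ maximizes $LPL_n(\theta,r,r)$ over $\Theta\times\mathcal R$. Since the supremum need not be attained, all maximizers are understood up to an error $1/n$. Let $\hat\theta_n^\circ$ be the MPLE when $r^\star$ is known.

We also introduce the probability measure

$$\pi_n(dr)\propto\exp\Big\{\tfrac12LPL_n(\hat\theta_n,r,\hat r_n)\Big\}\,\mathbf 1\{r\in\mathcal R,\ |r-\hat r_n|\le n^{-1/2}\}\,dr,$$

and denote its mean by $\tilde r_n$.

### 4.2. The limit process

To *switch* a link $c$ is to add it to $G_{r^\star}$ if it is absent, and to delete it otherwise. Let $\lambda^c$ be $\lambda^\star$ computed with $c$ switched. If $c$ joins two points $y,z$ of $\varphi$, put

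$$\xi_c=\log\frac{\lambda^c}{\lambda^\star}(y,\varphi\setminus y),\qquad 
\zeta_c=\sum_{x\in\varphi\setminus\{y,z\}}\log\frac{\lambda^c}{\lambda^\star}(x,\varphi\setminus x)-\int(\lambda^c-\lambda^\star)(x,\varphi)\,dx .$$

The switch changes the energy by $-\xi_c$, so $\xi_c$ is symmetric in $y$ and $z$. Both quantities depend only on $\varphi_{B(y,2D)}$. In pairwise models $\zeta_c=0$.

Given marks $m,m'$ and a unit vector $e$, let $a=a_k(m,m')$, $y=(0,m)$ and $x(\rho)=(a\rho e,m')$. Let $c$ be the link of colour $k$ between these two points in $\Phi\cup\{y,x(\rho)\}$. Define finite measures $\kappa_k^\pm$ on $\mathbb R^2$ by

$$\kappa_k^\pm(g)=\frac{(r_k^\star)^{d-1}}2\,\mathbf E\int a^d\lim_{\rho\to r_k^\star\pm}\lambda^\star(y,\Phi)\lambda^\star(x(\rho),\Phi\cup y)\,g(\xi_c,\zeta_c)\,de\,\mathfrak m(dm)\mathfrak m(dm') \tag{4.1}$$

for bounded continuous $g$, where $de$ is surface measure. The limits exist by Section 6.1. The total masses $b_k^\pm$ are the intensities of links just above and just below length $r_k^\star$.

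Let $\mathcal N$ be a Poisson process of atoms $(k,t,\xi,\zeta)$ with intensity $dt\,\kappa_k^{\operatorname{sign}t}(d\xi,d\zeta)$. Summing over atoms of colour $k$, set

$$Z_k(u)=(b_k^+-b_k^-)u+\sum_{t\in\langle0,u\rangle}\xi,\qquad Y_k(u)=\sum_{t\in\langle0,u\rangle}\zeta. \tag{4.2}$$

For $u\in\mathbb R^q$ put $Z(u)=\sum_kZ_k(u_k)$ and $Y(u)=\sum_kY_k(u_k)$. Maximizers of these processes refer to their upper semicontinuous versions.

### 4.3. Asymptotic results

**[Ident]**

- (i) If $V(\cdot\,;\theta,r)=V(\cdot\,;\theta^\star,r^\star)$ almost everywhere, then $(\theta,r)=(\theta^\star,r^\star)$.
- (ii) The matrix $U=\mathbf E(\lambda^\star vv^T)(o,\Phi)$ is invertible.
- (iii) Every radius is active: $\kappa_k^+(\xi\ne0)>0$ for each $k$.

Conditions [Mod] and [Ident] are assumed in all four theorems. Define the innovation (Baddeley et al. (2005)) and the normalized score by

$$I_n(f)=\sum_{x\in\Phi_{\Lambda_n}}f(x,\Phi\setminus x)-\int_{\Lambda_n}(f\lambda^\star)(x,\Phi)\,dx,\qquad S_n=-I_n(v)/\sqrt n .$$

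**Theorem 1.** *The limit $\Sigma=\lim\operatorname{Var}S_n$ exists. Moreover $n(\hat r_n-r^\star)=O_P(1)$, $\sqrt n(\hat\theta_n-\hat\theta_n^\circ)=o_P(1)$ and*

$$\sqrt n(\hat\theta_n-\theta^\star)\Rightarrow N(0,U^{-1}\Sigma U^{-1}).$$

*If $b_k^+\ne b_k^-$ for all $k$, then $2Z+Y$ has almost surely a unique maximizer $\hat u$, and $n(\hat r_n-r^\star)\Rightarrow\hat u$. The two convergences hold jointly, with independent limits.*

**Theorem 2.** *We have*

$$n(\tilde r_n-r^\star)\Rightarrow\tilde u:=\frac{\int ue^{Z(u)}du}{\int e^{Z(u)}du}.$$

*The variables $\pi_n(r_k\le r_k^\star)$, $k\le q$, converge in law to independent uniform variables on $[0,1]$. Hence the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles of the $k$-th marginal of $\pi_n$ covers $r_k^\star$ with probability tending to $1-\alpha$.*

To state efficiency, let $P_{n,u}$ be obtained from $P$ by keeping $\Phi_{\Lambda_n^c}$ and resampling $\Phi_{\Lambda_n}$ from the conditional law with parameter $(\theta^\star,r^\star+u/n)$. Thus $dP_{n,u}/dP$ is the exact likelihood ratio given the boundary condition. For a sequence of estimators $\tau=(\tau_n)$, and with $Q_A=[-A,A]^q$, define

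$$\operatorname{Risk}(\tau)=\lim_{L\to\infty}\liminf_{A\to\infty}\liminf_{n\to\infty}\frac1{|Q_A|}\int_{Q_A}\mathbf E_{n,u}\big[L\wedge\|n(\tau_n-r^\star)-u\|^2\big]du .$$

A lower bound for this average is also a lower bound for the local maximal risk.

**Theorem 3.** *Let $q\ge1$. For each $u$,*

$$\log\frac{dP_{n,u}}{dP}=\tfrac12\big[LPL_n(\theta^\star,r^\star+u/n,r^\star)-LPL_n(\theta^\star,r^\star,r^\star)\big]+o_P(1).$$

*Under $P_{n,u}$ we have $n(\tilde r_n-r^\star)-u\Rightarrow\tilde u$. Every sequence of estimators, even one using $\theta^\star$, satisfies*

$$\operatorname{Risk}(\tau)\ge\operatorname{Risk}(\tilde r)=\mathbf E\|\tilde u\|^2\in(0,\infty).$$

Finally, let $\Xi_n(\theta,r)$ be the integral of $e^{-V(\cdot;\theta,r)}$ against $\Pi$ over admissible configurations in $\Lambda_n$. As in Dereudre and Lavancier (2017), the MLE $(\check\theta_n,\check r_n)$ maximizes

$$LL_n(\theta,r)=-V(\Phi_{\Lambda_n};\theta,r)-\log\Xi_n(\theta,r).$$

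**Theorem 4.** *For each $\theta^\star$ there is a Lebesgue-null set $\mathcal X(\theta^\star)$ with the following property. Suppose that $r^\star\notin\mathcal X(\theta^\star)$, or that $P$ is the only stationary Gibbs measure. If $b_k^+\ne b_k^-$ for all $k$, then*

$$n(\check r_n-r^\star)\Rightarrow\operatorname{arg\,max}Z.$$

*If the model is also pairwise, then $n(\check r_n-\hat r_n)=o_P(1)$.*

**Remark 1.** By ergodic decomposition, the rates, the equivalence of $\hat\theta_n$ and $\hat\theta_n^\circ$, and the coverage statement hold under every stationary Gibbs measure.

**Remark 2.** An unknown hard-core distance $\delta>0$ may be replaced in $LPL_n$ by the smallest interpoint distance $\hat\delta_n$ in $\Lambda_n$. Theorems 1 and 2 are unchanged, and $n(\hat\delta_n-\delta)$ has an exponential limit, independent of the other limits. This is proved at the end of Section 6.3.

## 5. Back to examples

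By (F1), conditions (ii) and (iii) can be tested on small configurations surrounded by empty space. We show in (6.1) that $b_k^-=\int e^\xi d\kappa_k^+$. Hence (iii) implies $b_k^+\ne b_k^-$ whenever the cost of adding a link of colour $k$ has constant sign.

### 5.1. Strauss type and saturation models

Consider the multi-Strauss, nearest-neighbour, disc and saturation models, with nonzero true interaction coefficients. One-point energies determine the activities. Two-point energies are step functions of the distance, and their jumps determine the radii and the remaining coefficients. This proves (i). It also proves (ii), since $V$ is linear in $\theta$. The cost of a link has constant sign and is nonzero for an isolated pair. All four theorems therefore apply.

For the Strauss model, with pair potential $\beta\mathbf 1\{\|x-y\|\le r\}$ and $\beta>0$, we have $Y=0$ and

$$Z(u)=b^+(1-e^{-\beta})u+\begin{cases}-\beta N^+(u),&u\ge0,\\ \beta N^-(-u),&u<0,\end{cases}$$

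where $N^+$ and $N^-$ are independent Poisson processes with rates $b^+$ and $b^+e^{-\beta}$.

### 5.2. Geyer's triplet process

Configurations of at most three points determine $(\theta,r)$, even when $\theta_2^\star=0$. Zero, one or two mutually close neighbours give $v=(1,0,0)$, $(1,1,0)$ and $(1,2,1)$, which proves (ii). A link with $j$ common neighbours costs $\theta_2^\star+j\theta_3^\star$, which is nonzero for $j=0$ or $j=1$. So [Ident] holds. The condition $b^+\ne b^-$ holds at least when $\theta_2^\star\ge0$, and Theorems 2 and 3 do not need it.

### 5.3. Area-interaction and overlap area processes

Assume $\theta_2^\star\ne0$. Let $O(t,R)$ be the overlap volume of two balls of radius $R$ at distance $t$. The two-point interaction is $\mp\theta_2O(t,R)$, and it determines $R$ and $\theta_2$. This gives (i).

If $h^Tv=0$ almost everywhere, then $h_2O+h_3\theta_2^\star\partial_RO=0$ for $0<t<2R^\star$. By scaling, $R\,\partial_RO=d\cdot O-t\,\partial_tO$. If $h_3\ne0$, then $O$ would be a multiple of a power of $t$, although it is positive and vanishes at $2R^\star$. So $h_3=0$, and then $h_2=h_1=0$. Theorem 1 gives joint asymptotic normality of $(\hat\theta_1,\hat\theta_2,\hat R)$ at rate $\sqrt n$.

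## 6. Annex: Proofs

### 6.1. Tools

Constants $C$ may change from line to line. Let $\bar N_x$ denote a polynomial bound $C(1+|\Phi_{B(x,4D)}|)^j$, whose constants may also change. In sums over $x\in\Phi$, local quantities are evaluated at $(x,\Phi\setminus x)$. By (2.1), the mean of such a nonnegative sum is at most $e^K$ times that of the corresponding integral.

Switching a link with endpoint $x$ changes an energy by a difference of two local energies at $x$, hence by at most $\bar N_x$.

We first justify (4.1). By (F1) and [Mod:T], for almost every $(\Phi,m,m',e)$ with $a>0$, the configuration $\Phi\cup\{y,x(r_k^\star)\}$ has distinct interpoint distances, none equal to $\delta$. Moreover, $c$ is its only link exactly at a threshold. When $\rho$ is close to $r_k^\star$, the other links therefore keep their status. By [Mod:C], the two intensities $\lambda^{\rm on}$ and $\lambda^{\rm off}$ at $x(\rho)$, computed with and without $c$, are continuous at $r_k^\star$. The same argument applies after adding almost any further point. So $\zeta_c$ has one-sided limits, by dominated convergence.

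From the right, $(\lambda^\star,e^\xi)$ tends to $(\lambda^{\rm off},\lambda^{\rm on}/\lambda^{\rm off})$. From the left, the roles are exchanged. Therefore

$$\int g(\xi)e^\xi\,d\kappa_k^+=\int g(-\xi)\,d\kappa_k^-,\qquad\text{and so}\qquad\int e^\xi d\kappa_k^\pm=b_k^\mp. \tag{6.1}$$

Call a link of colour $k$ *$\varepsilon$-critical* if $|\rho(c)-r_k^\star|\le\varepsilon$. Let $\Gamma_x(\varepsilon)$ be the number of such links in $(\Phi\cup x)\cap B(x,4D)$.

**Lemma 1.** *We have $\mathbf E\bar N_o<\infty$, $\mathbf E[\bar N_o\Gamma_o(\varepsilon)]\le C\varepsilon$ and $\mathbf E[\bar N_o\mathbf 1\{\Gamma_o(\varepsilon)\ge2\}]=o(\varepsilon)$.*

**Proof.** By (F1), it suffices to treat a Poisson process of intensity $e^K$, to which the Mecke formula applies. A critical link confines one endpoint to a shell of volume $O(\varepsilon)$. Two critical links on different pairs confine two endpoints, which gives $O(\varepsilon^2)$. Two on the same pair also require $a_k,a_l>0$ and $|a_kr_k^\star-a_lr_l^\star|\le C\varepsilon$. By [Mod:T], the probability of such marks tends to zero. ∎

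The proof works with any radius in place of $4D$, and for any law satisfying the density bound in (F1). The second estimate also holds around any other value of $r$.

**Lemma 2.** *Fix colours $k_1,\dots,k_l$. Let the functions $f_{\theta,t}(x,\varphi)$ depend on $\varphi$ only through $\varphi_{B(x,4D)}$. Let them be indexed by a set on which $\|\theta-\theta^\star\|\le\alpha$ and $|t_j-r^\star_{k_j}|\le\varepsilon$. Suppose that one of them vanishes and that*

$$|f_{\theta,t}-f_{\theta',t'}|\le W_x\|\theta-\theta'\|+\bar N_x\sum_j\gamma_{x,j}(\langle t_j,t_j'\rangle).$$

*Here $W$ is translation invariant, and $\gamma_{x,j}(J)$ counts the links of colour $k_j$ in $(\Phi\cup x)\cap B(x,4D)$ with length in $J$. Then*

$$\mathbf E\sup|I_n(f_{\theta,t})|\le C\sqrt n\,\big(\alpha\|W_o\|_{L^4}+\sqrt\varepsilon\big).$$

**Proof.** Cut $\Lambda_n$ along a grid of mesh $5D$, and let $X_i(\theta,t)$ be the innovation over cell $i$. It suffices to sum over one of the $2^d$ parity classes of cells. Given the configuration outside these cells, the processes $X_i$ are independent by finite range, and centred by (2.1).

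Summing and integrating the assumed bound over cell $i$ gives

$$|X_i(\theta,t)-X_i(\theta',t')|\le B_i\|\theta-\theta'\|+\sum_j\nu_{ij}(\langle t_j,t_j'\rangle),$$

where $\nu_{ij}$ is a random measure on $J_j=[r^\star_{k_j}-\varepsilon,r^\star_{k_j}+\varepsilon]$. The Cauchy–Schwarz inequality, (2.1) and Lemma 1 give $\mathbf EB_i^2\le C\|W_o\|_{L^4}^2$ and $\mathbf E\nu_{ij}(J_j)^2\le C\varepsilon$. Put

$$F^2=\sum_i\Big(\alpha^2B_i^2+\sum_j\nu_{ij}(J_j)^2\Big),\qquad H_j(t)=\sum_i\nu_{ij}(J_j)\,\nu_{ij}((-\infty,t])\in[0,F^2].$$

Then

$$\sum_i|X_i(\theta,t)-X_i(\theta',t')|^2\le C\Big(F^2\frac{\|\theta-\theta'\|^2}{\alpha^2}+\sum_j|H_j(t_j)-H_j(t_j')|\Big).$$

The set of vectors $(X_i)_i$ thus contains $0$ and has diameter at most $CF$. For $0<z\le1$ it is covered by $(C/z)^{p+2l}$ Euclidean balls of radius $zF$.

Conditional symmetrization bounds the expected supremum by twice that of the Rademacher sum. Dudley's inequality bounds the latter by a constant times the integral of the square root of the logarithm of the covering number (van der Vaart and Wellner (1996), Lemma 2.3.6 and Corollary 2.2.8). The result is at most $C\mathbf EF\le C(\mathbf EF^2)^{1/2}$. ∎

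Fix $M>0$. From now on, *critical* means $(M/n)$-critical, and $\Gamma_x=\Gamma_x(M/n)$. By Lemma 1, with probability tending to one, the critical links of $\Phi$ near $\Lambda_n$ are more than $10D$ away from each other and from $\partial\Lambda_n$. We call this the *isolation event*.

Put $t_c=n(\rho(c)-r_k^\star)$ and $g(c)=g(k,t_c,\xi_c,\zeta_c)$. Write $\kappa(g)$ for the integral of $g$ against the intensity of $\mathcal N$.

**Lemma 3.** *Let $g$ be measurable, continuous in $(\xi,\zeta)$, zero for $|t|>M$, and bounded by $C(1+e^\xi)$. With links taken in $\Phi\cup x$,*

$$A_n(g):=\frac12\int_{\Lambda_n}\mathbf 1\{\Gamma_x=1\}\,\lambda^\star(x,\Phi)\sum_{c\ni x}g(c)\,dx\to\kappa(g)\quad\text{in }L^1.$$

**Proof.** On $\{\Gamma_x=1\}$, the intensity $\lambda^\star e^{\xi_c}=\lambda^c$ equals $\lambda_{\theta^\star,r,r^\star}$ for a suitable $r$ near $r^\star$. So $\lambda^\star g$ is bounded, by [Mod:S].

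Use polar coordinates around the other endpoint $y$ of $c$, so that $dx=a^d\rho^{d-1}d\rho\,de\,\mathfrak m(dm')$ with $\rho=r_k^\star+t/n$. Up to a boundary term of mean $O(n^{-1/d})$,

$$A_n(g)=\frac1n\sum_{y\in\Phi_{\Lambda_n}}H_n(y,\Phi\setminus y),$$

where the $H_n$ are translation invariant and uniformly bounded. By the discussion before (6.1), $H_n$ converges almost everywhere to a function $H$ with $\mathbf E(H\lambda^\star)(o,\Phi)=\kappa(g)$. By (2.1), replacing $H_n$ by $H$ costs $o(1)$ in $L^1$. Now apply (F2). ∎

Let $\mathcal N_n$ have one atom $(k,t_c,\xi_c,\zeta_c)$ for each link of $\Phi$ of length at most $\bar r$ with both endpoints in $\Lambda_n$. Define $Z_n$ and $Y_n$ from $\mathcal N_n$ by (4.2). Convergence of $\mathcal N_n$ means weak convergence of its restrictions to bounded ranges of $t$. Let $\mathcal F_n=\sigma(\Phi_{\Lambda_n^c})$.

**Lemma 4.** *We have $(S_n,\mathcal N_n)\Rightarrow(S,\mathcal N)$, where $S\sim N(0,\Sigma)$ is independent of $\mathcal N$. Also, $\mathcal N_n\Rightarrow\mathcal N$ conditionally on any events $B_n\in\mathcal F_n$ with $\inf P(B_n)>0$.*

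**Proof.** *Step 1. Gaussian part.* Let $f=-h^Tv$ and $X=I_n(f)/\sqrt n$. Let $\Delta_x$ be the change in $I_n(f)$ when $x$ is added. Then $|\Delta_x|\le\bar N_x$, and away from $\partial\Lambda_n$ it is a fixed translation invariant function. By (2.1), Taylor's formula and (F2),

$$\mathbf E[Xe^{izX}]=\frac1{\sqrt n}\mathbf E\Big[e^{izX}\int_{\Lambda_n}f\lambda^\star\,(e^{iz\Delta_x/\sqrt n}-1)\,dx\Big]=iz\sigma^2\mathbf Ee^{izX}+o(1),$$

locally uniformly in $z$, where $\sigma^2=\mathbf E[f\lambda^\star\Delta_o]$. Solving this differential equation gives $\mathbf Ee^{izX}\to e^{-\sigma^2z^2/2}$. The same use of (2.1) gives $\mathbf EX^2\to\sigma^2$, so $\Sigma$ exists.

*Step 2. Poisson part.* Let $g$ be bounded, continuous and zero for $|t|>M$. Put

$$T=\frac12\sum_{x\in\Phi_{\Lambda_n}}\sum_{c\ni x}g(c),\qquad W=e^{ih^TS_n}\mathbf 1_{B_n},\qquad\psi_n(z)=\mathbf E[We^{izT}].$$

On the isolation event, $T=\int g\,d\mathcal N_n$. By (2.1),

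$$\psi_n'(z)=\frac i2\,\mathbf E\int_{\Lambda_n}\lambda^\star(x,\Phi)\sum_{c\ni x}g(c)\,(We^{izT})(\Phi\cup x)\,dx .$$

By Lemma 1, the points $x$ with $\Gamma_x\ge2$, or within $4D$ of $\partial\Lambda_n$, contribute $o(1)$. Any other contributing point creates exactly one critical link $c$, and leaves the values $(\xi,\zeta)$ of all other critical links unchanged. So $T(\Phi\cup x)=T(\Phi)+g(c)$. Also $|W(\Phi\cup x)-W(\Phi)|\le\bar N_x/\sqrt n$. Lemmas 1 and 3 give

$$\psi_n'(z)=\mathbf E[We^{izT}A_n(ige^{izg})]+o(1)=\kappa(ige^{izg})\,\psi_n(z)+o(1),$$

with errors bounded for $z\in[0,1]$. Hence $\psi_n(1)=\mathbf E[W]\exp\{\kappa(e^{ig}-1)\}+o(1)$. Taking $B_n$ to be the whole space proves the first claim. Taking $h=0$ proves the second. ∎

### 6.2. Proof of Theorem 1

Put $\ell_n(\theta,r,s)=LPL_n(\theta,r,s)-LPL_n(\theta^\star,r^\star,r^\star)$. Let $\chi(z)=e^z-1-z$, and let $f=\log(\lambda_{\theta,r,s}/\lambda^\star)$, with $f=0$ where $\lambda^\star=0$. Then

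$$\ell_n=I_n(f)-K_n,\qquad K_n=\int_{\Lambda_n}\lambda^\star\chi(f)\,dx\ge0. \tag{6.2}$$

Let $\omega_\eta$ be the Lipschitz constant of $\theta\mapsto V(x|\Phi;\theta,r^\star,r^\star)-\theta^Tv$ on $\|\theta-\theta^\star\|\le\eta$. By [Mod:I] and [Mod:D], $\omega_\eta\le\bar N_x$ and $\omega_\eta\to0$ almost everywhere as $\eta\to0$.

*Step 1. A global bound.*

**Lemma 5.** *There are $c_0,\eta>0$ and $R_n=O_P(1)$ such that, with probability tending to one,*

$$\ell_n(\theta,r,s)\le R_n\big(1+nd_0+n|s-r^\star|\big)^{3/4}-c_0nd_0,\qquad d_0=\|\theta-\theta^\star\|^2+|r-r^\star|.$$

*This holds simultaneously for all parameters with $s=r$, and for all $(\theta,r,s)$ within $\eta$ of the true value.*

**Proof.** By Lemma 2, the supremum $M_j$ of $|I_n(f)|$ over $\{nd_0+n|s-r^\star|\le2^j\}$ has mean at most $C2^{j/2}$. Take $R_n=2\sum_{j\ge0}2^{-3j/4}M_j$. It remains to show that $K_n\ge c_0nd_0$.

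*(a) Regular directions.* Fix $L$, and keep only the points $x$ with $\Gamma_x(\eta)=0$ and $|\Phi_{B(x,4D)}|\le L$. For these points and parameters within $\eta$ of the truth, $f$ does not depend on $(r,s)$, and $|f|\le1$ if $\eta$ is small. Hence

$$\chi(f)\ge\tfrac13f^2\ge\tfrac16\big((\theta-\theta^\star)^Tv\big)^2-\tfrac13\omega_\eta^2\|\theta-\theta^\star\|^2 .$$

Choose $L$ large and then $\eta$ small. By (F2) and [Ident](ii), $K_n\ge c_1n\|\theta-\theta^\star\|^2$ throughout the neighbourhood, with probability tending to one.

*(b) Radii.* Fix $k$, and use the polar coordinates $x(\rho)$ around $y\in\Phi$. Call $(y,e,m')$ *good* if $a\ge\eta_1$ and, for almost every $\rho$ with $|\rho-r_k^\star|\le\eta_1$, the point $x=x(\rho)$ satisfies

$$\lambda^\star(x,\Phi)\ge\eta_1,\qquad|\xi_c|\ge\eta_1,\qquad\Gamma_x(\eta_1)=1,\qquad|\Phi_{B(x,4D)}|\le1/\eta_1 .$$

By [Ident](iii) and the continuity shown before (6.1), good triples have positive intensity for small $\eta_1$.

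Take $\eta$ sufficiently small compared with $\eta_1$. If the triple is good and $\rho\in\langle r_k^\star,r_k\rangle$, then $c$ is the only link switched near $x$. So $|f-\xi_c|\le\eta_1/2$ by [Mod:I], and $\lambda^\star\chi(f)$ is bounded below. Such an $x$ determines $y$, since $\Gamma_x(\eta_1)=1$. Integrating over $\rho$ and applying (F2) gives $K_n\ge c_2n|r_k-r_k^\star|$ throughout the neighbourhood.

*(c) Distant parameters with $s=r$.* Let $(\theta,r)\ne(\theta^\star,r^\star)$. Then $\mathbf E[\lambda^\star\chi(f)]>0$. Otherwise the two local energies would agree almost everywhere by (F1), and so would the energies, contrary to [Ident](i).

The nonnegative integrand is almost surely continuous at $(\theta,r)$, because no link has length exactly $r_k$. Its infimum over a small neighbourhood therefore has positive mean. A finite covering and (F2) give $K_n\ge c_3n$ outside the $\eta$-neighbourhood. ∎

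*Step 2. A local expansion.*

**Lemma 6.** *Uniformly for $\|h\|,|u|,|w|\le M$,*

$$\ell_n\Big(\theta^\star+\frac h{\sqrt n},\,r^\star+\frac un,\,r^\star+\frac wn\Big)=h^TS_n-\tfrac12h^TUh+2Z_n(u)+Y_n(w)+o_P(1).$$

**Proof.** First let $u=w=0$. Then $f=-h^Tv/\sqrt n+g_\theta$, where $g_\theta$ vanishes at $\theta^\star$ and has Lipschitz constant $\omega_{M/\sqrt n}$. Lemma 2, without radii, gives $\sup|I_n(g_\theta)|=o_P(1)$. By [Mod:S], $\lambda^\star|\chi(f)-f^2/2|\le e^K|f|^3$. So (F2) gives $K_n=\frac12h^TUh+o_P(1)$.

Now consider $\ell_n(\theta,r,s)-\ell_n(\theta,r^\star,r^\star)$. Only data points and integration points with $\Gamma_x\ge1$ contribute. Each contribution, and its Lipschitz constant in $\theta$, is at most $\bar N_x$. By Lemma 1, we may set $\theta=\theta^\star$ and disregard the points with $\Gamma_x\ge2$, at a uniform cost $o_P(1)$. On the isolation event, three kinds of terms remain.

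- A critical link $c$ of $\Phi$ with $t_c\in\langle0,u_k\rangle$ contributes $\xi_c$ through each of its two endpoints.
- A critical link $c$ of $\Phi$ with $t_c\in\langle0,w_k\rangle$ contributes $\zeta_c$ through the other data points and the integral.
- Integration points that are endpoints of a critical link contribute $-2A_n\big((e^\xi-1)\mathbf 1\{t\in\langle0,u_k\rangle\}\big)$.

By Lemma 3 and (6.1), the last term tends to $2\sum_k(b_k^+-b_k^-)u_k$. The convergence is uniform, because the parts coming from $e^\xi$ and from $1$ are monotone on each half-line and have continuous limits. ∎

*Conclusion step.* Lemma 5 shows that $\sqrt n(\hat\theta_n-\theta^\star)$, $\sqrt n(\hat\theta_n^\circ-\theta^\star)$ and $\hat u_n=n(\hat r_n-r^\star)$ are tight. By Lemma 6, the first two both equal $U^{-1}S_n+o_P(1)$, and $\hat u_n$ maximizes $2Z_n+Y_n$ up to $o_P(1)$ against every compact set.

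Let $X$ be $2Z+Y$ or $2Z$. Apply Lemmas 5 and 6 with $h=0$, and with $w=u$ or $w=0$. Passing to the limit by Lemma 4 and letting $M\to\infty$ gives

$$\sup_u\,\big(X(u)+c_0|u|/2\big)<\infty\quad\text{almost surely.} \tag{6.3}$$

Suppose that $b_k^+\ne b_k^-$. Each coordinate process then has a constant nonzero slope between jumps, so it is maximal at a jump time. Given the jump sizes, the jump times have a density. Two jump times therefore almost surely give different values, and the maximizer is unique.

Along any subsequence on which $(S_n,\mathcal N_n,\hat u_n)$ converges in law, take a Skorokhod representation. The atoms converge on compact sets, so the limit of $\hat u_n$ maximizes $X$. Independence follows from Lemma 4. ∎

### 6.3. Proof of Theorem 2

In the coordinate $u=n(r-r^\star)$, the density of $\pi_n$ is proportional to $e^{H_n(u)}$, where

$$H_n(u)=\tfrac12\big[\ell_n(\hat\theta_n,r^\star+u/n,\hat r_n)-\ell_n(\hat\theta_n,r^\star,\hat r_n)\big].$$

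By Theorem 1 and Lemma 6, $H_n=Z_n+o_P(1)$ uniformly on compact sets. By Lemma 5, $H_n(u)\le O_P(1)-c_0|u|/4$ on the support of $\pi_n$. Together with Lemma 4 and (6.3), this gives joint convergence of the mean and of the marginal distribution functions at $0$ to those of the density $\varpi=e^Z/\int e^Z$.

It remains to identify the law of the latter. For $a\in\mathbb R^q$ and $F\ge0$,

$$\mathbf E\big[e^{Z(a)}F\big(Z(a+\cdot)-Z(a)\big)\big]=\mathbf EF(Z). \tag{6.4}$$

Indeed, $e^{Z(a)}$ is the density that multiplies the intensity of $\mathcal N$ by $e^\xi$ on $\langle0,a_k\rangle$. By (6.1), the reversed jumps $-\xi$ on this interval then have the intensity of the opposite half-line. Seen from $a$, the process has its original law.

Since $\int\varpi=1$ and $\varpi(a)=\varpi(0)e^{Z(a)}$, identity (6.4) gives

$$\mathbf EF(\varpi)=\int\mathbf E\big[F(\varpi)\varpi(0)e^{Z(a)}\big]da=\mathbf E\int F(\varpi(a+\cdot))\,\varpi(a)\,da . \tag{6.5}$$

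Let $\Psi_k$ be the $k$-th marginal distribution function of $\varpi$, and take $F(\varpi)=g(\Psi_k(0))$. The right-hand side becomes $\mathbf E\int g(\Psi_k(a_k))\varpi(a)da=\int_0^1g$. So $\Psi_k(0)$ is uniform. These variables are independent because the $Z_k$ are. ∎

*Proof of Remark 2.* Add a colour $0$ with $a_0=1$ and threshold $\delta$, on which $V$ does not depend. Lemmas 1, 3 and 4 remain valid, with $b_0^-=0$ and $b_0^+>0$. So $n(\hat\delta_n-\delta)$ tends to an independent exponential variable of rate $b_0^+$.

Using $\hat\delta_n$ adds to $LPL_n$ the integral of $\lambda_{\theta,r,s}$ over $\{x\in\Lambda_n:\delta\le\operatorname{dist}(x,\Phi)<\hat\delta_n\}$. By Lemma 1, this term is $O_P(1)$ uniformly in the parameters, and varies by $o_P(1)$ over the sets of Lemma 6. Lemmas 5 and 6 are therefore unchanged. ∎

### 6.4. Proof of Theorem 3

For a bounded set $B$ and a parameter $(\theta,r)$, put

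$$T_B=V(\Phi_B|\Phi_{B^c};\theta^\star,r^\star)-V(\Phi_B|\Phi_{B^c};\theta,r),\qquad M_B=\mathbf E[e^{T_B}\mid\Phi_{B^c}].$$

*Step 1. The likelihood ratio.* Take $B=\Lambda_n$ and $(\theta,r)=(\theta^\star,r^\star+u/n)$, so that $dP_{n,u}/dP=e^{T_B}/M_B$. Switching links one at a time and using Lemma 1 gives $\mathbf E_{n,u}|T_B|\le C$, because $P_{n,u}$ also satisfies the density bound in (F1).

On the isolation event, $T_B=Z_n(u)-\sum_k(b_k^+-b_k^-)u_k$. Let $T$ be the same expression with $Z$ in place of $Z_n$. The second part of Lemma 4 shows that

$$\mathbf E[e^{T_B\wedge L}\mid\mathcal F_n]\to\mathbf Ee^{T\wedge L}\quad\text{in probability}.$$

To see this, take for $B_n$ the event that the difference exceeds $\varepsilon$, or is below $-\varepsilon$. Moreover,

$$M_B\big(1-P_{n,u}(T_B>L\mid\mathcal F_n)\big)\le\mathbf E[e^{T_B\wedge L}\mid\mathcal F_n]\le M_B .$$

The conditional probability has mean at most $C/L$, since $P_{n,u}=P$ on $\mathcal F_n$. Letting $L\to\infty$ and using $\mathbf Ee^{Z(u)}=1$, we obtain

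$$\log M_{\Lambda_n}=\sum_k(b_k^--b_k^+)u_k+o_P(1),\qquad\log\frac{dP_{n,u}}{dP}=Z_n(u)+o_P(1). \tag{6.6}$$

Lemma 6 now gives the first assertion. Le Cam's third lemma and (6.4) give the second. By bounded convergence, $\operatorname{Risk}(\tilde r)=\mathbf E\|\tilde u\|^2$.

*Step 2. The lower bound.* For a set $Q\subset\mathbb R^q$ put

$$\mathcal V_L(Z,Q)=\inf_t\frac{\int_Q(L\wedge\|t-u\|^2)e^{Z(u)}du}{\int_Qe^{Z(u)}du}.$$

Let $Q=Q_A$. Since $\sup_QZ_n=O_P(1)$, (6.6) and Fubini's theorem give $\int_Q(e^{Z_n(u)}-dP_{n,u}/dP)_+du=o_P(1)$.

Write the average risk as an expectation under $P$, and minimize over the value of the estimator. By Lemma 4 and Fatou's lemma, its lower limit is at least

$$\frac1{|Q|}\mathbf E\Big[\mathcal V_L(Z,Q)\int_Qe^{Z(a)}da\Big]=\frac1{|Q|}\int_Q\mathbf E\,\mathcal V_L(Z,Q-a)\,da,$$

where the equality is (6.4). As $A\to\infty$, this tends to $\mathbf E\mathcal V_L(Z,\mathbb R^q)$. As $L\to\infty$, the latter increases to $\mathbf E\int\|u-\tilde u\|^2\varpi(u)du$. This quantity is positive, and it equals $\mathbf E\|\tilde u\|^2$ by (6.5).

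*Step 3. Finiteness.* We may take $q=1$. We have $\mathbf Ee^{Z(u)/2}=e^{-\gamma|u|}$ with $\gamma=\frac12\int(e^{\xi/2}-1)^2d\kappa^+>0$. Let $J_j=\int_j^{j+1}e^Z$ for $j\ge0$. Independence of increments gives $\mathbf EJ_j^{1/2}\le e^{-\gamma j}$. Also $\mathbf EJ_0^{-1/2}<\infty$, since $J_0$ is at least a constant times the minimum of $1$ and the first jump time. Hence

$$\mathbf E\int_j^{j+1}\varpi\le\mathbf E(J_j/J_0)^{1/4}\le Ce^{-\gamma j/2}.$$

The negative half-line is treated in the same way. ∎

### 6.5. Proof of Theorem 4

*Step 1. Partition functions.* By [Mod:S], removing the boundary layer of width $D$ from $\Lambda_n$ changes a log-partition function by $O(n^{1-1/d})$, whatever the boundary condition. Therefore

$$\log\Xi_n(\theta,r)-\log\Xi_n(\theta^\star,r^\star)=\mathbf E\log M_{\Lambda_n}+o(n).$$

Pack $\Lambda_n$ with $j_n\sim n/(m^{1/d}+2D)^d$ translates $B_i$ of $\Lambda_m$, at mutual distance at least $2D$. The variable $T^0=T_{\Lambda_n}-\sum_iT_{B_i}$ depends only on the configuration outside the blocks. Given that configuration, the blocks are independent. Jensen's inequality gives

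$$\log\Xi_n(\theta,r)-\log\Xi_n(\theta^\star,r^\star)\ge\mathbf ET^0+j_n\mathbf E\log M_{\Lambda_m}-o(n). \tag{6.7}$$

Next, by Jensen's inequality, the difference of two log-partition functions is bounded by the mean absolute energy difference under one of the two laws. So [Mod:I] and Lemma 1 show that $n^{-1}\log\Xi_n$ is Lipschitz in $(\theta,r)$, uniformly in $n$.

*Step 2. Consistency.* Fix $(\theta,r)\ne(\theta^\star,r^\star)$. For large $m$, the gap $\mathbf E\log M_{\Lambda_m}-\mathbf ET_{\Lambda_m}$ is positive. Otherwise $T_{\Lambda_m}$ would be conditionally constant, and thus equal to its value $0$ at the empty configuration. This contradicts [Ident](i).

Adding the points in lexicographic order and using (F2) gives

$$V(\Phi_{\Lambda_n};\theta^\star,r^\star)-V(\Phi_{\Lambda_n};\theta,r)=\mathbf ET_{\Lambda_n}+o_P(n).$$

With (6.7), this yields $LL_n(\theta,r)-LL_n(\theta^\star,r^\star)\le-c_4n+o_P(n)$ for some $c_4>0$. By Step 1, Lemma 1 and (F2), the oscillation of $LL_n/n$ on a ball of radius $\varepsilon$ is at most $C\varepsilon+o_P(1)$. A finite covering proves consistency.

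*Step 3. The vector $b^--b^+$ is the same for all stationary Gibbs measures.* This is trivial under uniqueness. In general, the function $\bar p(r)=\limsup n^{-1}\log\Xi_n(\theta^\star,r)$ is Lipschitz. Let $\mathcal X(\theta^\star)$ be the null set of interior points where it is not differentiable.

Take any ergodic Gibbs measure, and apply (6.7) with $\theta=\theta^\star$ and $r=r^\star+u/m$. By Lemma 1, $\limsup_nn^{-1}\mathbf E|T^0|\le Cm^{-1-1/d}$.

Now $\log M_{\Lambda_m}\ge-\mathbf E[|T_{\Lambda_m}|\mid\mathcal F_m]$. By (2.1) and polar coordinates, this conditional mean is bounded by that of $m^{-1}\sum_y\bar N_y$, plus a boundary term of mean $o(1)$. Here $y$ ranges over the points within $D$ of $\Lambda_m$, and $\bar N_y$ has radius $5D$. This average is bounded in $L^2$, so the negative part of $\log M_{\Lambda_m}$ is uniformly integrable.

Fatou's lemma and (6.6), whose proof does not use [Ident], give

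$$\liminf_{m\to\infty}m\big(\bar p(r^\star+u/m)-\bar p(r^\star)\big)\ge u^T(b^--b^+)\quad\text{for all }u.$$

If $r^\star\notin\mathcal X(\theta^\star)$, it follows that $b^--b^+=\nabla\bar p(r^\star)$. This extends to mixtures by linearity.

*Step 4. The derivative in the radii.* As $r_k$ increases, $e^{-V(\varphi;\theta,r)}$ jumps at the length of each link of colour $k$. Sum these jumps, and apply the Mecke formula and polar coordinates to one endpoint. This shows that $\Xi_n$ is absolutely continuous in $r_k$ near $r^\star$, with

$$\partial_{r_k}\log\Xi_n=\mathbf E^{\rm free}_{n,\theta,r}\sum_{y\in\Phi}\frac{r_k^{d-1}}2\int a^d\,\mathbf 1_{\Lambda_n}(x)\,(\lambda^{\rm on}-\lambda^{\rm off})(x,\Phi)\,de\,\mathfrak m(dm'). \tag{6.8}$$

Here $x=x(r_k)$, the intensities are taken at $(\theta,r)$ and are at most $e^K$, and the expectation refers to the law $\Xi_n^{-1}e^{-V}\Pi$.

Let $n\to\infty$ and $(\theta,r)\to(\theta^\star,r^\star)$. Translate this law by a uniform point of $\Lambda_n$. The resulting laws satisfy the density bound in (F1). So every subsequence has a further subsequence that converges on local functions of polynomial growth. The intensities and the integrands in (6.8) converge almost everywhere, and the density bound allows us to pass to the limit in (2.1) and (6.8).

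Each limit is thus a stationary Gibbs measure for the true parameter. By Step 3, the right-hand side of (6.8) is $n(b_k^--b_k^++o(1))$. With $u=n(r-r^\star)$,

$$\log\Xi_n(\theta,r)-\log\Xi_n(\theta,r^\star)=u^T(b^--b^+)+o(1)|u|, \tag{6.9}$$

uniformly on any shrinking neighbourhoods of the true parameter.

*Conclusion step.* By Step 2, choose $\varepsilon_n\to0$ with $n\varepsilon_n\to\infty$ such that the MLE is within $\varepsilon_n$ of the truth with probability tending to one. For $(\theta,r)$ in this neighbourhood, switch the links one at a time. A link $c$ with endpoint $x$ changes the energy by $-\xi_c$, up to an error at most

$$w_x=\bar N_x\big(\varepsilon_n+\mathbf 1\{\Gamma_x(\varepsilon_n)\ge2\text{ or }\operatorname{dist}(x,\partial\Lambda_n)\le4D\}\big).$$

Choose the polynomial large enough that $\xi_c+w_x\ge0$ for links leaving $\Lambda_n$. Then

$$V(\Phi_{\Lambda_n};\theta,r^\star)-V(\Phi_{\Lambda_n};\theta,r)\le I_n(f_r)+\int_{\Lambda_n}f_r\lambda^\star dx,\qquad f_r=\frac12\sum_{c\ni x:\ t_c\in\langle0,u_k\rangle}(\xi_c+w_x).$$

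Lemma 2 and the dyadic summation used in Lemma 5 give $I_n(f_r)\le O_P(1)(1+|u|)^{3/4}$.

Treat the integral in polar coordinates, as in Lemma 3. Away from the boundary, the integrand is polynomially bounded. Almost everywhere, it tends to its one-sided limits uniformly for $0<\pm(\rho-r_k^\star)\le\varepsilon_n$. So the integral equals $\sum_k|u_k|\big(\int\xi\,d\kappa_k^{\operatorname{sign}u_k}+o_P(1)\big)$, uniformly in $u$. With (6.9) and (6.1), we obtain

$$LL_n(\theta,r)-LL_n(\theta,r^\star)\le O_P(1)(1+|u|)^{3/4}-\sum_k|u_k|\Big(\int\chi(\xi)\,d\kappa_k^{\operatorname{sign}u_k}-o_P(1)\Big).$$

The integrals are positive by [Ident](iii) and (6.1). So $n(\check r_n-r^\star)$ is tight.

For $|u|\le M$, the isolation event and (6.9) show that the left-hand side equals $Z_n(u)+o_P(1)$, uniformly in $u$ and $\theta$. The conclusion step of Section 6.2 gives the limit law. In pairwise models $Y_n=0$, so the same step shows that $n(\check r_n-r^\star)$ and $n(\hat r_n-r^\star)$ converge jointly to the same maximizer. ∎
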